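\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem*{defn}{Definition}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\NN{\mathbb{N}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\s{\sigma}
\def\bmu{\boldsymbol{\mu}}
\def\hQ{\widehat{Q}}
\def\tQ{\widetilde{Q}}
\def\Surv{\Omega_{\mathrm{surv}}}
\def\ti{\to\infty}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Supercritical multitype branching processes:\\
the full ancestral history of typical individuals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgii and Baake showed that time averages along typical lineages of a supercritical multitype Markov branching process are those of a stationary chain, the retrospective mutation chain. Under their assumptions, that is, with finite offspring means only, we determine the population averages of arbitrary bounded functionals of the ancestral history. They are governed by an explicit time-inhomogeneous chain, and we give a necessary and sufficient series test for their almost-sure convergence. The retrospective chain can be used instead if and only if $\EE[NN'\log^+(N\wedge N')]<\infty$ for two independent brood sizes $N,N'$ of each type, a condition strictly weaker than that of Kesten and Stigum. We also prove an almost-sure invariance principle without any further moment assumption, and find exactly when it holds with the stationary centring.
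\end{abstract}

\section{Introduction}

Each member of a growing population has a history: the times at which its ancestors reproduced, and the types they had. Prolific ancestors leave many descendants, so the histories found in a large population are biased. For multitype branching processes this bias was studied by Jagers \cite{Ja} and Jagers and Nerman \cite{JN}. Georgii and Baake \cite[Theorem 3.3]{GB} proved that, almost surely on survival, all but a vanishing fraction of the individuals alive at time $t$ have an empirical type process close to the stationary \emph{retrospective mutation chain}. They assume only that the offspring means are finite.

Their theorem concerns time averages, and only to first order. Later work has mainly widened the class of models. There are laws of large numbers on general type spaces under second moments \cite{BDMT,Ma} or under $L\log L$ conditions \cite{AD,BBC}, and there is a critical analogue \cite{BCMW}. Exact formulas for sampled lineages, averaged over the tree, are given in \cite{CJ} for one type and in \cite{APH} for several. Gaussian fluctuations within the population have long been studied for generation numbers \cite{Sa} and for branching random walks, where the almost-sure theorem is known under the $L\log L$ condition \cite{Kap,Bi}. Without that condition, A\"{\i}d\'ekon \cite{Ai} described the uniform ray of a single-type Galton--Watson tree by a spine whose offspring law depends on time, and deduced that the uniform measure has dimension zero.

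Here we keep exactly the assumptions of \cite{GB} and consider \emph{all} bounded functionals of the history. The central object is the \emph{truncated retrospective chain}, whose rates at time $t$ are computed after discarding the broods larger than the typical population size $c(t)$. We prove the following.
\begin{itemize}
\item Population averages at time $t$ are asymptotically obtained by continuing the histories present at an earlier time $s$ with the truncated chain. This holds in probability whenever $s\ti$. It holds almost surely for all functionals if and only if an explicit series converges (Theorem \ref{main}).
\item Every almost-sure asymptotic property of the truncated chain is shared by all but a vanishing fraction of the population (Theorem \ref{transfer}). The theorem of Georgii and Baake is the case where this property is the ergodic theorem.
\item The truncation can be dropped if and only if a certain moment condition holds (Theorem \ref{dichotomy}). Its critical order is $L\sqrt{\log L}$, not $L\log L$.
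\item The time averages of \cite{GB} satisfy an almost-sure invariance principle under finite means alone. The centring is in general not linear, and we determine when it can be taken linear (Theorem \ref{fclt}).
\end{itemize}

The basic tool is a first-moment formula for a pruned family tree. It is an inhomogeneous version of the size-biasing formula of \cite{LPP,GB}. Truncation of large broods is a classical device, see \cite{AH}. The observation that a typical lineage sees size-biased broods cut off at the scale of the population is already present, for one type and with a smooth cut-off, in \cite{Ai} and in the formulas of \cite{CJ}. The additional difficulty in almost-sure statements is that, without the $L\log L$ condition, very few of the individuals alive at time $s$ may account for most of the population at time $t$. We determine their number by pruning at a second, lower level. Combined with a one-sided exponential inequality, this leads to the series test.

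Section \ref{sec:model} fixes the setting and Section \ref{sec:results} states the results. The pruned tree is the subject of Section \ref{sec:prune}. All proofs are in Section \ref{sec:proofs}.

\section{The model and basic facts}\label{sec:model}

We use the model and notation of \cite{GB}. The type set $S$ is finite. An individual of type $j$ has an exponential lifetime with parameter $a_j>0$, at the end of which it is replaced by a \emph{brood} $N_j=(N_{jl})_{l\in S}$ of size $\|N_j\|=\sum_lN_{jl}$. All lifetimes and broods are independent. Throughout, we assume that the means $m_{jl}=\EE(N_{jl})$ are finite, that $(m_{jl})$ is irreducible, and that the principal eigenvalue $\lambda$ of $\mathsf A=(a_j(m_{jl}-\delta_{jl}))$ is positive. The associated left and right eigenvectors $\pi,h$ are normalized by $\sum_j\pi_j=\ip{\pi,h}=1$, and $\alpha_j=\pi_jh_j$ is the ancestral distribution.

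The root has a fixed type $i$, and $\PP=\PP^i$. We write $X(t)$ for the population at time $t$, $\s(x)$ for the type of $x$, $Z(t)$ for the vector of type counts, and $\cF_t$ for the $\s$-algebra of the tree up to time $t$. For $y\in X(s)$, the symbols $X(y,t)$ and $Z(y,t)$ refer to the subtree of $y$. The survival event $\Surv$ has positive probability, and `in probability on $\Surv$' refers to $\PP(\,\cdot\,|\,\Surv)$. By \cite[Theorem 2.1(a)]{GB},
\begin{equation}\label{types}
Z(t)/|X(t)|\to\pi\quad\text{almost surely on }\Surv,
\end{equation}
and by Perron--Frobenius theory $e^{-\lambda t}\,\EE^j|X(t)|\to h_j$.

A \emph{history} $\omega$ consists of an initial type, a locally finite set of split times in $(0,\infty)$, and the type after each split, which may equal the type before it. We write $\s(t)$ for the right-continuous type path, $\vartheta_r$ for the time shift, and $\omega[s,t]$ for $\s(s)$ together with the splits in $(s,t]$. Let $\cH_t$ be the $\s$-algebra generated by $\omega[0,t]$. The line of descent of $x\in X(t)$ defines a history $\omega^x$ up to time $t$. The \emph{population average} of an $\cH_t$-measurable function $F$ is
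\[
A_t(F)=\frac1{|X(t)|}\sum_{x\in X(t)}F(\omega^x),
\]
read as $0$ if $X(t)$ is empty.

For $0<b\le\infty$ put
\[
m^b_{jl}=\EE\big(N_{jl};\,\|N_j\|\le b\big),\qquad
\eps(b)=\sum_{j,l}(m_{jl}-m^b_{jl})=\sum_j\EE\big(\|N_j\|;\,\|N_j\|>b\big).
\]
The function $\eps$ decreases to $0$. The $L\log L$ condition of Kesten and Stigum says that $\int_1^\infty\eps(b)\,db/b<\infty$; we do not assume it. Let $\mathsf A^b,\lambda_b,\pi^b,h^b,\alpha^b$ be built from $(m^b_{jl})$ as above. We consider these for $b\ge b_0$, where $b_0\ge1$ is so large that $m^{b_0}_{jl}>0$ whenever $m_{jl}>0$, and $\lambda_*:=\lambda_{b_0}>0$. Define
\[
q^b_{jl}=a_j\,m^b_{jl}\,h^b_l/h^b_j,\qquad\text{so that}\qquad\sum_lq^b_{jl}=a_j+\lambda_b .
\]
The \emph{chain with rates $q^b$} is the random history which, in state $j$, has a split leading to type $l$ at rate $q^b_{jl}$; the case $l=j$ is included. Its invariant distribution is $\alpha^b$, and we write $\bmu^b$ for its stationary law. For $b=\infty$ we drop the index and obtain the retrospective mutation chain of \cite{GB}. Its law when started in $j$ at time $s$ is denoted by $\hQ^{s,j}$, and $\hQ=\hQ^{0,i}$.

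The letter $C$ and the symbols $O(\cdot)$ and $\asymp$ involve positive constants that depend only on the model, unless stated otherwise. For $b_0\le b\le b'\le\infty$ we have
\begin{equation}\label{lip}
\begin{gathered}
\lambda_{b'}-\lambda_b\asymp\eps(b)-\eps(b'),\\
|h^{b'}_j-h^b_j|+|\alpha^{b'}_j-\alpha^b_j|+|q^{b'}_{jl}-q^b_{jl}|\le C\big(\eps(b)-\eps(b')\big).
\end{gathered}
\end{equation}
Indeed, the matrices lying entrywise between $(m^{b_0}_{jl})$ and $(m_{jl})$ are irreducible and form a compact convex set, on which the normalized eigenvectors are smooth and positive. This gives the second line. The first then follows from
$(\lambda_{b'}-\lambda_b)\ip{\pi^{b'},h^b}=\ip{\pi^{b'},(\mathsf A^{b'}-\mathsf A^b)h^b}$.
The nonzero rates $q^b_{jl}$ are also bounded away from $0$ and $\infty$. Hence there is $\delta_*>0$ such that every chain whose rates at each instant are among the $q^b$ satisfies Doeblin's condition
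\begin{equation}\label{doeblin}
\operatorname{Prob}\big(\s(r+1)=l\,\big|\,\s(r)=j\big)\ge\delta_*\qquad\text{for all }r,j,l.
\end{equation}

\section{Results}\label{sec:results}

A population of size $b$ is unlikely to produce a brood larger than $b$, and so should grow at rate $\lambda_b$. We therefore define a continuous increasing function $c$ by $\int_{b_0}^{c(t)}db/(b\lambda_b)=t$. Thus, for $s\le t$,
\begin{equation}\label{c}
\frac{c(t)}{c(s)}=\exp\int_s^t\lambda_{c(r)}\,dr\ \in\ \big[e^{\lambda_*(t-s)},\,e^{\lambda(t-s)}\big],
\end{equation}
and the substitution $b=c(r)$ gives $dr\asymp db/b$. Proposition \ref{SH} will confirm that $|X(t)|$ is of order $c(t)$.

\begin{defn}
The \emph{truncated retrospective chain} is the time-inhomogeneous chain with rates $q^{c(r)}$ at time $r$. Its law when started in $j$ at time $s$ is $Q^{s,j}$, and $Q=Q^{0,i}$.
\end{defn}

We use the same letter for a law and its expectation. By $Q(\,\cdot\,|\,\omega[0,s])$ we mean the law obtained by continuing $\omega[0,s]$ according to $Q^{s,\s(s)}$, which is defined for every $\omega$. Our approximation to $A_t(F)$, given the tree up to time $s$, is
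\[
\Pi_{s,t}(F)=\frac1{|X(s)|}\sum_{y\in X(s)}h_{\s(y)}\,Q\big(F/h_{\s(t)}\,\big|\,\omega^y[0,s]\big).
\]
If $|F|\le1$ and $F$ depends only on $\omega[s,t]$, this is asymptotically deterministic. Indeed, by \eqref{types},
\begin{equation}\label{det}
\Pi_{s,t}(F)=\sum_j\alpha_j\,Q^{s,j}\big(F/h_{\s(t)}\big)+o(1)\qquad\text{as }s\ti,
\end{equation}
uniformly in such $F$ and in $t$, almost surely on $\Surv$.

The quality of the approximation depends on how many individuals at time $s$ contribute substantially to $X(t)$. For $k>0$ let
\begin{equation}\label{J}
J(s,t,k)=\int_{c(s)}^{c(t)}\big(\eps(b/k)-\eps(b)\big)\frac{db}b
=\int_{c(s)/k}^{c(s)}\eps(b)\frac{db}b-\int_{c(t)/k}^{c(t)}\eps(b)\frac{db}b .
\end{equation}
This is continuous and nondecreasing in $k$, and vanishes at $k=1$. So for each $\delta>0$ the equation
\begin{equation}\label{k}
\frac k{c(s)}+J(s,t,k)=\delta
\end{equation}
has a unique solution $k=k(s,t,\delta)$, which we call the \emph{effective number of ancestors}. Since $J(s,t,k)\le\eps(c(s)/k)\log k$ for $k\ge1$, it tends to infinity as $s\ti$, uniformly in $t$.

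\begin{thm}[Population average of ancestral histories]\label{main}
Let $s_n\ti$ and $t_n\ge s_n+1$. For $\cH_{t_n}$-measurable functions $F_n$ with $|F_n|\le1$, consider the assertion
\begin{equation}\label{eq:main}
A_{t_n}(F_n)-\Pi_{s_n,t_n}(F_n)\to0\qquad\text{as }n\ti.
\end{equation}

{\rm(a)} For every sequence $(F_n)$, \eqref{eq:main} holds in probability on $\Surv$.

{\rm(b)} For every sequence $(F_n)$, \eqref{eq:main} holds almost surely on $\Surv$, provided that
\begin{equation}\label{series}
\sum_ne^{-k(s_n,t_n,\delta)}<\infty\qquad\text{for all }\delta>0.
\end{equation}

{\rm(c)} If \eqref{series} fails, there is a deterministic sequence $(F_n)$, with $F_n$ depending only on $\omega[s_n,t_n]$, for which \eqref{eq:main} fails almost surely on $\Surv$.
\end{thm}

\begin{rem}\label{rem:test}
(a) Under the $L\log L$ condition we have $c(s)\asymp e^{\lambda s}$. Moreover, by \eqref{J}, for each $\delta$ there is $\delta'>0$ such that $\delta'c(s)\le k(s,t,\delta)\le\delta c(s)$ for large $s$. So \eqref{series} says that $\sum_n\exp(-\delta e^{\lambda s_n})<\infty$ for all $\delta>0$. For nondecreasing $s_n$ this is equivalent to
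\[
s_n-\lambda^{-1}\log\log n\ti .
\]
With $t_n=n$, the deterministic description \eqref{det} thus applies almost surely to the whole history except an initial piece of length about $\lambda^{-1}\log\log n$, and this length is optimal.

(b) Suppose that $\eps(b)\sim\mathrm{const}\cdot(\log b)^{-p}$ with $0<p<1$, and that $t\ge2s$. As $\log c(s)\sim\lambda s$, equation \eqref{J} gives $\log k(s,t,\delta)\asymp\delta s^p$ for large $s$. The effective number of ancestors now grows subexponentially. For nondecreasing $s_n$ and $t_n\ge2s_n$, the test becomes $s_n/(\log\log n)^{1/p}\ti$.

(c) A pair $(s_n,t_n)$ may be repeated. Hence the theorem also decides when \eqref{eq:main} holds almost surely and uniformly over arbitrary finite classes of prescribed sizes: multiply the $n$th term in \eqref{series} by the size of the $n$th class.
\end{rem}

For properties of probability one, no initial piece has to be set aside, and time can run through all real values.

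\begin{thm}[Typical path properties]\label{transfer}
Let $F_t$, $t\ge0$, be $\cH_t$-measurable functions with values in $[0,1]$, jointly measurable in $(t,\omega)$. As $t\ti$:

{\rm(a)} If $F_t\to0$ $Q$-almost surely, then $A_t(F_t)\to0$ almost surely on $\Surv$.

{\rm(b)} $Q(F_t)\to0$ if and only if $A_t(F_t)\to0$ in probability on $\Surv$.
\end{thm}

\begin{rem}
Let $R(t)$ be the empirical type evolution process of \cite{GB}, that is, the average over all shifts of the periodically continued type path on $[0,t)$. By Lemma \ref{chain} below, the time average of each bounded local function $f$ converges $Q$-almost surely to $\bmu(f)$. Hence $R(t)$ converges weakly to the stationary retrospective type process, $Q$-almost surely. Take for $F_t$ the indicator that $R(t)$ lies outside a given neighbourhood of this limit. Then part (a) is Theorem 3.3 of \cite{GB}.
\end{rem}

Since $q^{c(r)}\to q$, time averages cannot distinguish $Q$ from $\hQ$. The next theorem says when other functionals can. Let $N_j'$ be an independent copy of $N_j$.

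\begin{thm}[Validity of the retrospective chain]\label{dichotomy}
Consider the condition
\begin{equation}\label{NN}
\EE\Big(\|N_j\|\,\|N_j'\|\,\log^+\big(\|N_j\|\wedge\|N_j'\|\big)\Big)<\infty\qquad\text{for all }j\in S.
\end{equation}

{\rm(a)} If \eqref{NN} holds, then $Q$ and $\hQ$ are equivalent, and the total variation distance between $Q^{s,j}$ and $\hQ^{s,j}$ tends to $0$ as $s\ti$.

{\rm(b)} If \eqref{NN} fails, there are events $E_t\in\cH_t$ which $\hQ$-almost surely occur for all large $t$, while $A_t(I_{E_t})\to0$ almost surely on $\Surv$.

{\rm(c)} Both assertions remain true if all laws and events are restricted to the type path $\s(\cdot)$ and \eqref{NN} is replaced by
$\sum_{j\ne l}\int_{b_0}^\infty(q^b_{jl}-q_{jl})^2\,db/b<\infty$.
\end{thm}

\begin{rem}
Under \eqref{NN}, Theorems \ref{main} and \ref{transfer} therefore hold with $\hQ$ in place of $Q$, and the right-hand side of \eqref{det} becomes $\bmu(F/h_{\s(t)})+o(1)$. If \eqref{NN} fails, Theorem \ref{transfer} is false for $\hQ$. By Fubini's theorem, \eqref{NN} is equivalent to
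\begin{equation}\label{eps2}
\int_1^\infty\eps(b)^2\,\frac{db}b<\infty .
\end{equation}
It holds whenever $\EE\big(\|N_j\|\sqrt{\log^+\|N_j\|}\,\big)<\infty$ for all $j$, because the minimum of two logarithms is at most their geometric mean.
\end{rem}

Finally we turn to the fluctuations of the time averages. Let $f$ be a bounded $\cH_L$-measurable function, where $L<\infty$. Define
\[
\Xi(t)=\int_0^{(t-L)^+}\big(f(\vartheta_r\omega)-\bmu^{c(r)}(f)\big)\,dr,\qquad
\Xi_t=\big(t^{-1/2}\,\Xi(vt)\big)_{0\le v\le1}\in C[0,1].
\]
Put $\varsigma^2=2\int_0^\infty\operatorname{Cov}_{\bmu}(f,f\circ\vartheta_r)\,dr$, and let $B$ be a standard Brownian motion on $[0,1]$.

\begin{thm}[Fluctuations of time averages]\label{fclt}
Almost surely on $\Surv$, the empirical distribution
\[
\frac1{|X(t)|}\sum_{x\in X(t)}\delta_{\Xi_t(\omega^x)}
\]
converges weakly to the law of $\varsigma B$ as $t\ti$. This remains true for all $f$ with $\bmu(f)$ in place of $\bmu^{c(r)}(f)$ if and only if $\eps(b)\sqrt{\log b}\to0$ as $b\ti$.
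\end{thm}

\begin{rem}
The truncation can be visible in the ancestral type frequencies themselves. Let $S=\{1,2\}$ and $a_1\ne a_2$. Suppose that a $2$-individual has one child, of type $1$, and that a $1$-individual has $N$ children, all of type $2$, where $\EE(N)>1$ and
$\PP(N=n)\sim\mathrm{const}\cdot n^{-2}(\log n)^{-1-p}$ with $p>0$. Every split changes the type, so the history is the type path. We have $\eps(b)\sim\mathrm{const}\cdot(\log b)^{-p}$ and
\[
\alpha^b_1=(a_2+\lambda_b)/(a_1+a_2+2\lambda_b).
\]
The $L\log L$ condition holds for $p>1$ only, whereas the retrospective chain describes the typical histories exactly when $p>1/2$. For $p<1/2$, Theorem \ref{fclt} shows that the fraction of time a typical lineage spends in type $1$ differs from $\alpha_1$ by a deterministic amount of exact order $t^{-p}$, up to fluctuations of order $t^{-1/2}$.
\end{rem}

\section{Pruning of the family tree}\label{sec:prune}

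Let $\PP^{s,j}$ be the law of the tree started at time $s$ with one $j$-individual. A \emph{barrier} is a continuous nondecreasing function $\beta:[s,\infty)\to[b_0,\infty)$. We \emph{prune} the tree at $\beta$ by removing every brood that is born at a time $r>s$ and is larger than $\beta(r)$, together with all its descendants. The remaining population is $X^\beta(t)$, with type counts $Z^\beta(t)$. For $y\in X(s)$, the set $X^\beta(y,t)$ is defined in the same way from the subtree of $y$.

Let $Q_\beta^{s,j}$ be the law of the chain with rates $q^{\beta(r)}$ at time $r$. For a history with split times $r_1<\dots<r_n$ in $(s,t]$, put $r_0=s$, $r_{n+1}=t$ and
\[
D^\beta_{s,t}=\prod_{v=0}^n h^{\beta(r_{v+1})}_{\s(r_v)}\Big/h^{\beta(r_v)}_{\s(r_v)} .
\]
Then $D^\beta_{s,t}=D^\beta_{s,r}D^\beta_{r,t}$ for $s\le r\le t$. By \eqref{lip} and telescoping,
\begin{equation}\label{D}
|\log D^\beta_{s,t}|\le C\big(\eps(\beta(s))-\eps(\beta(t))\big)
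\end{equation}
for every history, however many splits it has. In particular, the limit $D^\beta_{s,\infty}$ exists. The four statements below are proved in Section \ref{sub:moments}.

\begin{prop}\label{rep}
For every barrier $\beta$ and every measurable function $F\ge0$ of $\omega[s,t]$,
\[
\EE^{s,j}\Big(\sum_{x\in X^\beta(t)}F(\omega^x)\,h^{\beta(t)}_{\s(x)}\Big)
=h^{\beta(s)}_j\exp\Big(\int_s^t\lambda_{\beta(r)}\,dr\Big)\,Q^{s,j}_\beta\big(F\,D^\beta_{s,t}\big).
\]
\end{prop}

Together with \eqref{lip} and \eqref{D}, this gives
\begin{equation}\label{first}
\EE^{s,j}\Big(\sum_{x\in X^\beta(t)}F(\omega^x)\Big)
=h_j\exp\Big(\int_s^t\lambda_{\beta(r)}\,dr+O\big(\eps(\beta(s))\big)\Big)\,Q^{s,j}_\beta\big(F/h_{\s(t)}\big).
\end{equation}
To control second moments, put
\[
V(z)=1+\sum_j\EE\big(\|N_j\|^2;\,\|N_j\|\le z\big),\qquad\eta(b)=\int_b^\infty V(z)\,z^{-2}\,dz .
\]
Since $\int_0^\infty z^{-2}\,\EE(\|N_j\|^2;\|N_j\|\le z)\,dz=\EE\|N_j\|$, the function $\eta$ is finite and decreases to $0$.

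\begin{lem}\label{second}
Let $1\le k\le c(s)/b_0$ and $\beta=c/k$. Then, for all $t\ge s$,
\[
\EE^{s,j}\big(|X^\beta(t)|^2\big)\le C\,\frac{c(t)^2}{k\,c(s)}\,\eta(\beta(s)),\qquad
\PP^{s,j}\big(X^\beta(t)\ne X(t)\big)\le C\,\frac k{c(s)}\,\eps(\beta(s)).
\]
\end{lem}

Next we prune at the barrier $c$ only after an integer time $T\ge0$, and write $X_T(t)=\bigcup_{y\in X(T)}X^c(y,t)$ for $t\ge T$. By \eqref{first} and \eqref{c}, every $\cH_t$-measurable $F\ge0$ satisfies
\begin{equation}\label{nu}
\EE\Big(\sum_{x\in X_T(t)}F(\omega^x)\Big)\le C\,c(t)\,\nu_T(F),\qquad\text{where}\quad
\nu_T=\EE\Big(\sum_{y\in X(T)}Q\big(\cdot\,\big|\,\omega^y[0,T]\big)\Big)
\end{equation}
is a finite measure on histories. For a bounded measurable function $\Phi$ of the entire history, define
\[
K_t\Phi(\omega)=h^{c(t)}_{\s(t)}\,Q\big(D^c_{t,\infty}\Phi\,\big|\,\omega[0,t]\big),\qquad
U_T^\Phi(t)=\frac1{c(t)}\sum_{x\in X_T(t)}K_t\Phi(\omega^x).
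\]
Note that
\begin{equation}\label{K1}
K_t1=h_{\s(t)}\,e^{O(\eps(c(t)))}.
\end{equation}

\begin{lem}\label{mart}
The process $(U^\Phi_T(t))_{t\ge T}$ is a c\`adl\`ag martingale. It is locally Lipschitz between the split times of the tree.
\end{lem}

\begin{prop}\label{SH}
{\rm(a)} Almost surely there is an integer $T$ such that $X_T(t)=X(t)$ for all $t\ge T$.

{\rm(b)} Almost surely, $|X(t)|/c(t)$ and $\ip{Z(t),h}/c(t)$ converge to the same finite limit $W$, and $W>0$ on $\Surv$.
\end{prop}

The existence of a norming as in (b) is the theorem of Seneta and Heyde \cite{Se,He}, extended to several types by Hoppe \cite{Ho}. We include a proof because we need the particular function $c$.

\section{Proofs}\label{sec:proofs}

\subsection{Moments of the pruned tree}\label{sub:moments}

\begin{proof}[Proof of Proposition \ref{rep}]
Fix types $j_0=j,j_1,\dots,j_n$. The expected number of $x\in X^\beta(t)$ whose history has these successive types, and split times in $dr_1,\dots,dr_n$, is
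\begin{equation}\label{density}
\exp\Big(-\int_s^ta_{\s(r)}\,dr\Big)\prod_{v=1}^na_{j_{v-1}}\,m^{\beta(r_v)}_{j_{v-1}j_v}\,dr_v .
\end{equation}
The corresponding probability under $Q^{s,j}_\beta$ is
\[
\exp\Big(-\int_s^t\big(a_{\s(r)}+\lambda_{\beta(r)}\big)\,dr\Big)\prod_{v=1}^nq^{\beta(r_v)}_{j_{v-1}j_v}\,dr_v .
\]
The first expression equals the second multiplied by $\exp\int_s^t\lambda_{\beta(r)}\,dr$ and by
\[
\prod_{v=1}^nh^{\beta(r_v)}_{j_{v-1}}\big/h^{\beta(r_v)}_{j_v}
=D^\beta_{s,t}\;h^{\beta(s)}_{j_0}\big/h^{\beta(t)}_{j_n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{second}]
As $\beta\le c$, \eqref{first} gives $\EE^{r,l}|X^\beta(r')|\le Cc(r')/c(r)$ for $s\le r\le r'$. Classify the pairs of distinct members of $X^\beta(t)$ by the time $r$ at which their lines separate. This yields
\[
\EE^{s,j}\big(|X^\beta(t)|^2\big)\le C\frac{c(t)}{c(s)}
+C\int_s^t\frac{c(r)}{c(s)}\,V\big(c(r)/k\big)\Big(\frac{c(t)}{c(r)}\Big)^2dr .
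\]
The substitution $z=c(r)/k$ bounds the second term as claimed. The first term obeys the same bound because $\eta(\beta(s))\ge k/c(s)$.

Let $G(z)=\sum_l\PP(\|N_l\|>z)$. If $X^\beta(t)\ne X(t)$, some member of the pruned tree has produced a brood above the barrier. The expected number of such broods is at most
\[
C\int_s^\infty\frac{c(r)}{c(s)}\,G\big(c(r)/k\big)\,dr
\le C\frac k{c(s)}\int_{\beta(s)}^\infty G(z)\,dz\le C\frac k{c(s)}\,\eps(\beta(s)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{mart}]
Let $T\le s\le t$. Apply Proposition \ref{rep} with $\beta=c$ to the subtree of each $y\in X_T(s)$. Using \eqref{c}, the identity $D^c_{s,t}D^c_{t,\infty}=D^c_{s,\infty}$ and the Markov property of $Q$, we obtain $\EE(U^\Phi_T(t)\,|\,\cF_s)=U_T^\Phi(s)$.

Now suppose that $\omega$ has no split in $(s,t]$ and has type $j$ there. A continuation of $\omega[0,s]$ has no split in $(s,t]$ with probability $1-O(t-s)$, and in that case $h^{c(s)}_jD^c_{s,\infty}=h^{c(t)}_jD^c_{t,\infty}$. Hence $|K_s\Phi(\omega)-K_t\Phi(\omega)|\le C\|\Phi\|_\infty(t-s)$. The tree has finitely many splits in bounded intervals, so the path properties follow.
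\end{proof}

\begin{proof}[Proof of Proposition \ref{SH}]
(a) For $v>0$, prune from time $0$ at the barrier $\beta(r)=c(r+v)$. By \eqref{first} and \eqref{c}, $\EE|X^\beta(r)|\le Cc(r+v)/c(v)$. With $G$ as above, the expected number of broods that are produced by members of the pruned tree and exceed $\beta$ is at most
\[
\frac C{c(v)}\int_0^\infty c(r+v)\,G(c(r+v))\,dr\le\frac C{c(v)}\int_0^\infty G(z)\,dz .
\]
So the pruned tree is the whole tree with probability tending to $1$ as $v\ti$. The expected number of broods that are produced by its members and exceed $c$ is at most $Ce^{\lambda v}\int_0^\infty c(r)G(c(r))\,dr<\infty$. Thus, almost surely, only finitely many broods of the whole tree exceed $c$.

(b) The nonnegative martingales $U^1_T$ converge. By (a) and \eqref{K1}, $\ip{Z(t),h}/c(t)$ therefore has a finite limit $W$. By \eqref{types}, $|X(t)|/c(t)$ has the same limit. Lemma \ref{second} with $s=0$ and $k=1$ shows that $U^1_0$ is bounded in $L^2$. Its mean is positive and its limit is at most $W$, so $\max_j\PP^j(W=0)<1$. As $c(t)\le e^{\lambda s}c(t-s)$, the branching property gives
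\[
\PP(W=0\,|\,\cF_s)\le\max_j\PP^j(W=0)\qquad\text{on }\{X(s)\ne\varnothing\}.
\]
L\'evy's zero-one law now shows that $W>0$ almost surely on $\Surv$.
\end{proof}

\subsection{Laws of large numbers for ancestral histories}

In the proof of Theorem \ref{main} we write $s,t,k,J$ for $s_n$, $t_n$, $k(s_n,t_n,\delta)$ and $J(s_n,t_n,k)$. We take $\delta\le1/b_0$, and $n$ so large that $k\ge1$. By \eqref{k}, $0\le J\le\delta$, and $\beta=c/k$ is a barrier on $[s,\infty)$ with $\beta(s)\ge1/\delta$. By \eqref{lip},
$\int_s^t(\lambda_{c(r)}-\lambda_{\beta(r)})\,dr\asymp J$. Hence \eqref{first} gives
\begin{equation}\label{loss}
\EE^{s,j}\ip{Z^\beta(t),h}=h_j\,\frac{c(t)}{c(s)}\,\exp\big(-\theta J+O(\eps(\beta(s)))\big)
\qquad\text{with }\theta\asymp1 .
\end{equation}
Thus $J$ measures the share of the population that is lost when the barrier is lowered from $c$ to $c/k$.

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
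Let $F$ be either of the two functions $h_{\s(t)}/\min_jh_j\pm F_n$, so that $0\le F\le C$. By \eqref{types}, both $A_t(h_{\s(t)})$ and $\Pi_{s,t}(h_{\s(t)})=A_s(h_{\s(s)})$ tend to $1$ almost surely on $\Surv$. It is therefore enough to show that the negative part of $A_t(F)-\Pi_{s,t}(F)$ tends to $0$.

For $y\in X(s)$ put
\[
Y_y=\frac1{c(t)}\sum_{x\in X^\beta(y,t)}F(\omega^x).
\]
Given $\cF_s$, these variables are independent and nonnegative, and $\sum_yY_y\le A_t(F)\,|X(t)|/c(t)$. We have $X^\beta(t)\subset X^c(t)$. Comparing \eqref{loss} with \eqref{first} for the barrier $c$, we find
\[
\EE^{s,j}\big|X^c(t)\setminus X^\beta(t)\big|\le C\big(\delta+\eps(1/\delta)\big)\,c(t)/c(s).
\]
Using \eqref{first} for the barrier $c$ once more, we get
\[
\sum_y\EE(Y_y\,|\,\cF_s)\ge\frac{|X(s)|}{c(s)}\Big(\Pi_{s,t}(F)-C\big(\delta+\eps(1/\delta)\big)\Big).
\]
Lemma \ref{second} gives
\[
\sum_y\EE(Y_y^2\,|\,\cF_s)\le C\,\frac{|X(s)|}{c(s)}\,\frac{\eta(1/\delta)}k .
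\]
Independent nonnegative variables satisfy the standard lower-tail inequality
\[
\PP\Big(\sum_y(Y_y-\EE Y_y)\le-a\Big)\le\exp\Big(-\frac{a^2}{2\sum_y\EE Y_y^2}\Big),\qquad a>0,
\]
which follows from Chernoff's bound and $e^{-z}\le1-z+z^2/2$ for $z\ge0$. We apply it conditionally on $\cF_s$. Given $a,\kappa>0$, choose $\delta$ so small that $C\kappa(\delta+\eps(1/\delta))\le a$ and $2C\kappa\,\eta(1/\delta)\le a^2$. Then
\[
\PP\Big(\frac{|X(t)|}{c(t)}A_t(F)\le\frac{|X(s)|}{c(s)}\Pi_{s,t}(F)-2a,\ \ 0<|X(s)|\le\kappa\,c(s)\Big)\le e^{-k}.
\]
The right-hand side always tends to $0$, and it is summable under \eqref{series}. On $\Surv$, both $|X(t)|/c(t)$ and $|X(s)|/c(s)$ converge to $W\in(0,\infty)$. As $a$ and $\kappa$ are arbitrary, this proves (a) and, with the Borel--Cantelli lemma, (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Fix $\delta$ for which the series diverges. Since $k(s,t,\delta)$ increases with $\delta$, we may assume $\delta\le1/b_0$. Call $y\in X(s)$ \emph{active} if it splits in $(s,t]$.

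\smallskip\noindent\emph{Step 1: about $k$ ancestors account for a positive fraction.}
Let $\Omega_n$ be the event that some set of at most $\lceil k\rceil$ active individuals has at least $\delta_0|X(t)|/(1+W)$ descendants in $X(t)$. We claim that $\PP(\Omega_n\,|\,\Surv)\to1$ if the constant $\delta_0>0$ is small enough. Let $\delta_1\le\min(\delta/2,\,1/\max_jh_j)$ be a positive constant, to be fixed below. We treat two classes of indices $n$ separately.

Suppose first that $k\ge\delta_1c(s)$. At least $|X(t)|-|X(s)|$ members of $X(t)$ descend from active individuals. The $\lceil k\rceil$ most prolific active individuals (or all of them, if there are fewer) therefore account for a fraction of at least
\[
\big(1-|X(s)|/|X(t)|\big)\,\min\big(1,\,k/|X(s)|\big).
\]
Since $t\ge s+1$, Proposition \ref{SH} shows that on $\Surv$ this has lower limit at least $(1-e^{-\lambda_*})\min(1,\delta_1/W)$.

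Suppose next that $k<\delta_1c(s)$. Then $J\ge\delta/2$ by \eqref{k}, and $\beta(s)>1/\delta_1$. Choose $\delta_2>0$, depending only on $\delta$ and the model, such that $e^{-\theta J}\le1-3\delta_2$ in \eqref{loss}. Give $y\in X(s)$ the weight $w_y=\ip{Z(y,t),h}/c(t)$. We distinguish whether or not pruning at $\beta$ changes $X(y,t)$. Then \eqref{loss} and the second bound of Lemma \ref{second} give
\[
\EE\big(w_y\wedge k^{-1}\,\big|\,\cF_s\big)
\le\frac{h_{\s(y)}}{c(s)}\big(1-3\delta_2+C\eps(1/\delta_1)\big)
\le(1-2\delta_2)\frac{h_{\s(y)}}{c(s)},
\]
where the last inequality fixes our choice of $\delta_1$. The conditional variance of $\sum_y(w_y\wedge k^{-1})$ is at most $1/k$ times its conditional mean, and hence tends to $0$. Both $\sum_yw_y$ and $\sum_yh_{\s(y)}/c(s)$ converge to $W$. Consequently
\[
\sum_{y:\,w_y>1/k}w_y\ \ge\ \sum_y\big(w_y-w_y\wedge k^{-1}\big)\ \ge\ \delta_2W
\]
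with probability tending to $1$ on $\Surv$. The individuals in the left-hand sum are active, because for them $\ip{Z(y,t),h}>c(s)/k>\max_jh_j$. There are at most $k\sum_yw_y$ of them. So the $\lceil k\rceil$ heaviest among them have total weight at least $\delta_2W\min(1,1/\sum_yw_y)$. Finally,
\[
\frac{|X(y,t)|}{|X(t)|}\ge\frac{w_y}{\max_jh_j}\cdot\frac{c(t)}{|X(t)|},
\]
and the last factor tends to $1/W$. This proves the claim in both cases.

\smallskip\noindent\emph{Step 2: random test functions.}
We first note that
\begin{equation}\label{div}
\sum_ne^{-k(s_n,t_n,\delta)}\,I_{\Omega_n}=\infty\qquad\text{almost surely on }\Surv .
\end{equation}
Otherwise the sum would be bounded on an event $\Omega'\subset\Surv$ of positive probability. But $\PP(\Omega_n\cap\Omega')\to\PP(\Omega')$, so its integral over $\Omega'$ is infinite.

Divide $(s,t]$ into finitely many intervals of length at most $k^{-2}$. Let $H_{n,v}$ be the set of histories whose first split after time $s$ lies in the $v$th interval. As the rates are bounded, $\Pi_{s,t}(I_{H_{n,v}})\le Ck^{-2}$. Take independent fair signs $\chi_{n,v}$, independent of the tree, and put $F_n=\sum_v\chi_{n,v}I_{H_{n,v}}$. Then
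\begin{equation}\label{signs}
A_t(F_n)-\Pi_{s,t}(F_n)=\sum_v\chi_{n,v}\big(A_t(I_{H_{n,v}})-\Pi_{s,t}(I_{H_{n,v}})\big).
\end{equation}

Condition on a tree in $\Omega_n\cap\Surv$. All descendants of one active individual have their histories in the same set $H_{n,v}$. So the individuals in the definition of $\Omega_n$ determine at most $\lceil k\rceil$ indices $v$. With probability at least $2^{-\lceil k\rceil}$ the signs with these indices are all positive. Independently of this, the remaining terms of \eqref{signs} have a nonnegative sum with probability at least $1/2$, by symmetry. Hence \eqref{signs} is at least $\delta_0/(1+W)-C/k$ with conditional probability at least $e^{-k}/4$.

Given the tree, these events are independent for different $n$. By \eqref{div} and the second Borel--Cantelli lemma, the upper limit of \eqref{signs} is at least $\delta_0/(1+W)$ almost surely on $\Surv$. By Fubini's theorem, the same holds for almost every fixed choice of the signs.
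\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
The measure $\nu_T$ in \eqref{nu} is absolutely continuous with respect to $Q$. Indeed, up to time $T$ it is given by \eqref{density} with the untruncated means, and $m_{jl}>0$ implies $m^{b_0}_{jl}>0$. After time $T$ both measures have the same conditional law.

(a) By the measurable projection theorem, $\sup_{t\ge n}F_t$ is measurable for the completion of $Q$. So there are measurable functions $\Phi_n\le1$ with $\Phi_n\ge\sup_{t\ge n}F_t$ everywhere and $Q(\Phi_n)\to0$. For $t\ge n$ we have $K_t\Phi_n\ge F_t\,K_t1\ge F_t/C$. The maximal inequality for the martingale $U_T^{\Phi_n}$ therefore gives, for $n\ge T$ and $a>0$,
\[
\PP\Big(\sup_{t\ge n}\frac1{c(t)}\sum_{x\in X_T(t)}F_t(\omega^x)>a\Big)
\le\frac Ca\,\EE\,U_T^{\Phi_n}(T)\le\frac Ca\,\nu_T(\Phi_n).
\]
This tends to $0$ as $n\ti$. Since $T$ is arbitrary, Proposition \ref{SH} completes the proof of (a).

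(b) If $Q(F_t)\to0$, then $\nu_T(F_t)\to0$ for each $T$. By \eqref{nu} and Proposition \ref{SH}, $A_t(F_t)\to0$ in probability on $\Surv$. Conversely, assume the latter. Then
\[
\frac1{c(t)}\sum_{x\in X_0(t)}F_t(\omega^x)\le\frac{|X(t)|}{c(t)}\,A_t(F_t)\to0
\]
in $\PP$-probability. The left-hand side is bounded in $L^2$ by Lemma \ref{second}, so its mean tends to $0$. By \eqref{first}, this mean is at least $Q(F_t)/C$.
\end{proof}

\subsection{Comparing the two chains}

Once Theorem \ref{transfer} is available, Theorem \ref{dichotomy} reduces to a dichotomy of Kakutani's type \cite{Kak} for two Markov chains. We give the short direct argument.

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Let $d_{jl}(r)=q^{c(r)}_{jl}-q_{jl}$. Since $\sum_ld_{jl}(r)=\lambda_{c(r)}-\lambda$, \eqref{lip} gives $\sum_{j,l}d_{jl}(r)^2\asymp\eps(c(r))^2$. Put
\[
\Delta(s)=\sum_{j,l}\int_s^\infty d_{jl}(r)^2\,dr .
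\]
By \eqref{eps2}, condition \eqref{NN} means that $\Delta(0)<\infty$.

(a) The two chains have the same possible transitions, with rates bounded away from $0$ and $\infty$. The relative entropy of either law with respect to the other on $[s,t]$ is the expected time integral of a sum of terms $q'\log(q'/q'')-q'+q''$. Here $q',q''$ are the two rates of a transition available in the current state. Each term is at most $C(q'-q'')^2$. Letting $t\ti$, we see that both relative entropies between $Q^{s,j}$ and $\hQ^{s,j}$ are at most $C\Delta(s)$. This implies equivalence, and Pinsker's inequality gives the convergence in total variation.

(b) Choose $j,l$ such that $d=d_{jl}$ is not square integrable; then $m_{jl}>0$. Let $n_{jl}(t)$ count the splits from $j$ to $l$ up to time $t$, and put
\[
\Lambda(t)=\int_0^td(r)\big(n_{jl}(dr)-q_{jl}\,I\{\s(r)=j\}\,dr\big),\qquad
\Upsilon(t)=\int_0^td(r)^2\,I\{\s(r)=j\}\,dr .
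\]
The increments $\Upsilon(n+1)-\Upsilon(n)$ are bounded. By \eqref{doeblin}, under either law their conditional means given $\cH_{n-1}$ are at least $\delta_*\int_n^{n+1}d(r)^2dr$. The conditional Borel--Cantelli lemma, applied along the even or the odd integers, shows that $\Upsilon(t)\ti$ almost surely under both laws.

Under $\hQ$ the process $\Lambda$ is a martingale, and under $Q$ the process $\Lambda-\Upsilon$ is a martingale. In both cases the predictable quadratic variation is of exact order $\Upsilon$. By the strong law for martingales, $\Lambda(t)/\Upsilon(t)$ tends almost surely to $0$ under $\hQ$ and to $1$ under $Q$. Now take $E_t=\{\Lambda(t)\le\Upsilon(t)/2\}$ and apply Theorem \ref{transfer}(a).

(c) Under both laws the type path is itself a Markov chain, and its jump rates are the off-diagonal rates. The same proof applies, with the sum in $\Delta(s)$ restricted to $j\ne l$.
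\end{proof}

\subsection{Gaussian fluctuations}

In this section constants may depend on $f$ and $L$. We first treat the chain alone. Write $\Xi^*(r)=\sup_{v\le r}|\Xi(v)|$.

\begin{lem}\label{chain}
Under $Q$, $\Xi(t)/t\to0$ almost surely, and $\Xi_t$ converges in distribution to $\varsigma B$. Moreover,
$Q(\Xi^*(r)^2\,|\,\omega[0,T])\le C(1+T^2+r)$ for all $\omega$, all $r\ge0$ and all integers $T\ge0$.
\end{lem}

\begin{proof}
Put $\xi(r)=f(\vartheta_r\omega)-\bmu^{c(r)}(f)$. Let $\mathsf G_v$ be the generator of the type path at time $v$, and $\mathsf P_{s,r}$ its transition matrix. By Duhamel's formula,
\[
\mathsf P_{s,r}-e^{(r-s)\mathsf G_r}=\int_s^r\mathsf P_{s,v}\,(\mathsf G_v-\mathsf G_r)\,e^{(r-v)\mathsf G_r}\,dv .
\]
By \eqref{doeblin}, there is $\rho>0$ such that the rows of $e^{u\mathsf G_r}$ are within $Ce^{-\rho u}$ of $\alpha^{c(r)}$. Also, $\mathsf G_v-\mathsf G_r$ annihilates constants. Next, freezing the rates on $[r,r+L]$ at $q^{c(r)}$ changes the law of $\omega[r,r+L]$ by at most $C\int_r^{r+L}|\eps(c(v))-\eps(c(r))|\,dv$ in total variation. With \eqref{lip} we obtain, for $r\ge s$,
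\[
\big|Q(\xi(r)\,|\,\omega[0,s])\big|\le Ce^{-\rho(r-s)}
+C\int_s^{r+L}e^{-\rho|r-v|}\,\big|\eps(c(v))-\eps(c(r))\big|\,dv .
\]
As $\eps\circ c$ is monotone and bounded, $\int_0^\infty|\eps(c(v))-\eps(c(v+u))|\,dv\le Cu$ for $u\ge0$. Hence $\int_s^\infty|Q(\xi(r)\,|\,\omega[0,s])|\,dr\le C$, uniformly in $s$ and $\omega$. It follows that
\[
M_n=\int_0^\infty Q\big(\xi(r)\,\big|\,\omega[0,n]\big)\,dr
\]
is a martingale with $|M_n-\Xi(n)|\le C$. In particular its increments are bounded. This gives the almost-sure convergence, and Doob's inequality gives the moment bound.

It remains to identify the predictable quadratic variation $\ip M$. Fix an integer $\ell>L$. By exponential mixing, $\int_0^{\ell-L}(f\circ\vartheta_r-\bmu(f))\,dr$ has second moment $\ell\varsigma^2+O(1)$ under each $\hQ^{0,j}$. As $n\ti$, the shifted law of $\omega[n,n+\ell]$ under $Q^{n,j}$ converges in total variation to the law of $\omega[0,\ell]$ under $\hQ^{0,j}$. Also $\bmu^{c(r)}(f)\to\bmu(f)$, and $M_{n+\ell}-M_n=\int_n^{n+\ell-L}\xi(r)\,dr+O(1)$. So for all large $n$,
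\[
Q\big(\ip M_{n+\ell}-\ip M_n\,\big|\,\cH_n\big)
=Q\big((M_{n+\ell}-M_n)^2\,\big|\,\cH_n\big)=\ell\varsigma^2+O(\sqrt\ell).
\]
The strong law for bounded martingale differences, applied along $\ell\NN$, gives $\limsup_n|\ip M_n/n-\varsigma^2|\le C/\sqrt\ell$ almost surely. Thus $\ip M_n/n\to\varsigma^2$. A martingale with bounded increments and this property satisfies the invariance principle with limit $\varsigma B$; see \cite[Theorem 7.1.4]{EK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fclt}]
Let $\ph:C[0,1]\to[0,1]$ be Lipschitz; constants may now also depend on $\ph$. We will show that
\begin{equation}\label{goal}
\liminf_{t\ti}A_t\big(\ph(\Xi_t)\big)\ge\EE\,\ph(\varsigma B)\qquad\text{almost surely on }\Surv .
\end{equation}
Applied to $\ph$ and $1-\ph$, with $\ph$ in a countable convergence-determining family, this proves the weak convergence.

\smallskip\noindent\emph{Step 1: the influence of the past.}
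Since $D^c$ is multiplicative, the kernels $\Phi\mapsto K_r\Phi/K_r1$ are the conditional laws, given $\omega[0,r]$, of a Markov chain. We write $\tQ$ for its law when started in $i$ at time $0$. These kernels have density $e^{O(\eps(c(r)))}$ with respect to $Q(\,\cdot\,|\,\omega[0,r])$. Hence the chain satisfies \eqref{doeblin} with a smaller constant. The continuations of any two pasts $\omega[0,r]$ and $\omega'[0,r]$ can therefore be coupled so that they agree after a further time of bounded mean. Under this coupling, the expected uniform distance between the two paths $\Xi(\cdot)$ is at most $\Xi^*(r)(\omega)+\Xi^*(r)(\omega')+C$.

Put $\bar\ph_t=\tQ(\ph(\Xi_t))$ and $\Psi_t=\ph(\Xi_t)-\bar\ph_t$. We average over $\omega'$ with respect to $\tQ\le CQ$ and use Lemma \ref{chain}. This gives
\begin{equation}\label{influence}
|K_r\Psi_t|\le C\,t^{-1/2}\big(\Xi^*(r)+\sqrt{1+r}\,\big)
\end{equation}
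for all $r\ge0$, $t>0$ and all histories. Furthermore,
$|Q(\Psi_t)|\le C\,Q(|K_r\Psi_t|)+C\eps(c(r))$.
Letting first $t\ti$ and then $r\ti$, and using Lemma \ref{chain} again, we find that $\bar\ph_t\to\EE\,\ph(\varsigma B)$.

\smallskip\noindent\emph{Step 2: geometric times.}
Fix $\gamma>1$ and an integer $T$. Put $\tau_n=\gamma^n$ and $U_n=U_T^{\Psi_{\tau_n}}$. By Lemma \ref{mart}, the quadratic variation of $U_n$ is the sum of its squared jumps. Suppose that a member $x$ of the pruned population splits at time $r$, with brood $N$. The continuous functional $\Xi^*(r)$ has the same value for $x$ and its children. By \eqref{influence}, the jump of $U_n$ is then at most
\[
C\;\frac{1+\|N\|\,I\{\|N\|\le c(r)\}}{c(r)}\cdot\frac{\Xi^*(r)(\omega^x)+\sqrt{1+r}}{\sqrt{\tau_n}}
\]
in absolute value. Splits occur at bounded rates. Doob's inequality, \eqref{nu} and Lemma \ref{chain} therefore give, for $\tau_n\ge T$,
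\[
\EE\Big(\sup_{T\le t\le\tau_n}\big(U_n(t)-U_n(T)\big)^2\Big)
\le C_T\int_T^{\tau_n}\frac{V(c(r))}{c(r)}\cdot\frac{1+r}{\tau_n}\,dr ,
\]
with $C_T$ independent of $n$. The right-hand side is summable over $n$, because
\[
\sum_{n\ge0:\,\tau_n\ge r}\frac{1+r}{\tau_n}\le\frac{2\gamma}{\gamma-1}
\qquad\text{and}\qquad
\int_0^\infty\frac{V(c(r))}{c(r)}\,dr\le C\eta(b_0).
\]
Also $U_n(T)\to0$ by \eqref{influence}. Hence, almost surely,
\begin{equation}\label{geometric}
\sup_{T\le t\le\tau_n}\big|U_T^{\ph(\Xi_{\tau_n})}(t)-\bar\ph_{\tau_n}U^1_T(t)\big|\to0 .
\end{equation}

\smallskip\noindent\emph{Step 3: all real times.}
For $g\in C[0,1]$ let $\ph_\gamma(g)=\inf_{1/\gamma\le a\le1}\ph\big(a^{-1/2}g(a\,\cdot)\big)$. This function is again Lipschitz, and $\ph_\gamma\uparrow\ph$ as $\gamma\downarrow1$. For $\tau_{n-1}\le t\le\tau_n$, every history satisfies $\ph_\gamma(\Xi_{\tau_n})\le\ph(\Xi_t)$. As $\Xi_t$ is $\cH_t$-measurable, it follows that
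\[
K_t\big(\ph_\gamma(\Xi_{\tau_n})\big)\le\ph(\Xi_t)\,K_t1 .
\]
Apply \eqref{geometric} to $\ph_\gamma$, use \eqref{K1} and Proposition \ref{SH}, and let $\gamma\downarrow1$ along a sequence. We obtain, almost surely,
\begin{equation}\label{weighted}
\liminf_{t\ti}\frac1{c(t)}\sum_{x\in X(t)}h_{\s(x)}\,\ph\big(\Xi_t(\omega^x)\big)\ge W\,\EE\,\ph(\varsigma B).
\end{equation}

\smallskip\noindent\emph{Step 4: removing the weights.}
Let $0<a<1$. Choose $u$ such that $\EE^j|X(u)|>(1-a)e^{\lambda u}h_j$ for all $j$. By right-continuity and monotone convergence, there is $\delta\in(0,a]$ such that
\[
\zeta=\delta^{-1}\wedge\min_{u\le v\le u+\delta}|X(v)|
\]
also satisfies $\EE^j(\zeta)\ge(1-a)e^{\lambda u}h_j$ for all $j$. For $s\in\delta\NN$ and $y\in X(s)$, let $\zeta_y$ be this variable for the subtree of $y$, with time counted from $s$. Given $\cF_s$, the sum
\[
\frac1{c(s)}\sum_{y\in X(s)}\ph\big(\Xi_s(\omega^y)\big)\big(\zeta_y-\EE(\zeta_y\,|\,\cF_s)\big)
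\]
has variance at most $\delta^{-2}|X(s)|/c(s)^2$. On $\{|X(s)|\le\kappa c(s)\}$ this is at most $\delta^{-2}\kappa/c(s)$, which is summable over $\delta\NN$. By Chebyshev's inequality, the Borel--Cantelli lemma and Proposition \ref{SH}, the sum tends to $0$ almost surely.

Let $s+u\le t\le s+u+\delta$. Then $|X(y,t)|\ge\zeta_y$ and $c(t)\le e^{\lambda(u+a)}c(s)$. Since $\Xi(\cdot)$ is Lipschitz, we also have $\|\Xi_t-\Xi_s\|_\infty\le C(u+1)/\sqrt s$ for every history. Together with \eqref{weighted}, these facts give
\[
\liminf_{t\ti}\frac1{c(t)}\sum_{x\in X(t)}\ph\big(\Xi_t(\omega^x)\big)\ge(1-a)\,e^{-\lambda a}\,W\,\EE\,\ph(\varsigma B).
\]
Letting $a\to0$ and dividing by $W$ proves \eqref{goal}.

\smallskip\noindent\emph{Step 5: the centring.}
By \eqref{lip}, $|\bmu^b(f)-\bmu(f)|\le C\eps(b)$, and by \eqref{c}, $\log c(r)\asymp r$ for $r\ge1$. So if $\eps(b)\sqrt{\log b}\to0$, the two centrings differ by $o(\sqrt t)$, uniformly on $[0,t]$.

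For the converse take $L=1$ and $f=e^{a_{\s(0)}}I\{\text{no split in }(0,1]\}$. Then $\bmu^b(f)=e^{-\lambda_b}$. By \eqref{lip}, the two centrings at time $t$ differ by
\[
\int_0^{t-1}\big(e^{-\lambda_{c(r)}}-e^{-\lambda}\big)\,dr\ \ge\ (t-1)\,\eps(c(t))/C .
\]
If both centrings lead to the same limit law, this deterministic difference must be $o(\sqrt t)$. Hence $\eps(b)\sqrt{\log b}\to0$.
\end{proof}

\end{document}
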